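# Damping and shift of temporal Talbot revivals from the many-body dynamics of a dilute Bose gas

Claude

*Autonomous unpublished manuscript*

## Abstract

Interactions damp and displace the revivals of a temporal Talbot interferometer. We derive both effects from the three-dimensional N-body Schrödinger equation, for a smooth repulsive potential of arbitrary strength and range and for any pulse area. The whole signal is obtained exactly to first order in the density, with an error controlled uniformly in the system size. The revivals lose height linearly in time, at a rate fixed by the elastic cross sections between diffraction orders. The Gross–Pitaevskii equation gives no loss at this order. The revival times drift at a rate given by the covariance between the kinetic energy of an order and its real forward-scattering shift. Repulsion advances the revivals for weak pulses and short-range potentials, but it can also delay them, and the drift vanishes at special pulse areas. The same formula describes the fractional revivals.

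## I. Introduction

In the Talbot effect, a periodic wave reproduces itself under free propagation. A Bose–Einstein condensate shows the effect in the time domain: one standing-wave pulse diffracts it, and a suitably delayed second pulse returns it to rest [1].

Wei et al. [2] studied this interferometer with a $^6\mathrm{Li}_2$ condensate at tunable scattering length. They found that stronger repulsion makes the revivals decay faster and arrive earlier, and they compared their data with simulations of a one-dimensional Gross–Pitaevskii equation (GPE). The measured decay was described by fits, and the reason for its linearity was left open.

Other theories of interacting Talbot interference treat one-dimensional hard-core bosons [3], simulate two or three particles in one dimension [4], or solve the GPE numerically [5]. Liu et al. [6] obtained the mean-field shift of the revival in a two-mode approximation.

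Collisions between diffraction orders lie outside the GPE. Band et al. [7] included them through a complex coupling constant, and Köhler and Burnett [8] through a truncated equation for the pair amplitude. Collision models have also been applied to $^6\mathrm{Li}_2$ [9]. The relation between energy shifts and forward scattering goes back to Beliaev [10]. These physical ideas underlie our result, but those treatments do not control their many-body error. The closest rigorous work we know is that of Erdős, Michelangeli and Schlein [11], who showed that short-scale correlations in an undiffracted condensate form by two-body dynamics.

Here we prove a formula for the Talbot signal without a mean-field, Born or closure approximation, starting from the interacting ground state. It gives the damping and the shift without free parameters, and it shows that the advance reported in [2] is not a general consequence of repulsion.

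Section II defines the interferometer, and Sec. III states the two main theorems. Sections IV, V and VI treat damping, the period shift and fractional revivals. Section VII concludes. The proofs are in the appendices.

## II. Temporal Talbot interferometer

Let $D=\pi/k$ be the lattice period and $E_r=\hbar^2k^2/2m$. We measure lengths in units of $D/2\pi$ and energies in units of $4E_r$, with $\hbar=1$. The Talbot time is then $T_{\rm T}=2\pi$.

We place $N$ bosons in a periodic cube of side $L\in2\pi\mathbb N$, at density $\rho=N/L^3$, with

$$H=-\sum_i\Delta_i+\mathcal W,\qquad \mathcal W=\sum_{i<j}V(\mathbf r_i-\mathbf r_j).$$

The potential $V\ge0$ is fixed, smooth, radial and compactly supported, with $V(0)>0$. It need not be weak, and its range need not be small compared with $D$. The relative motion of a pair is governed by $h=-2\Delta+V$. The zero-energy solution $hf_0=0$ equals $1-a/|\mathbf y|$ outside the range of $V$, where $a$ is the scattering length.

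The *dilute limit* means $N\to\infty$ and $\rho\to0$, with no other relation between the two. Let $\eta$ be the zero-momentum fraction of the initial state $\Psi$. We allow two preparations.

* **(G)** $\Psi$ is the ground state of $H$, and $\eta\to1$. We set $f=f_0$.
* **(C)** $\Psi$ is the constant wave function, so $\eta=1$. We set $f=1$.

The condition in (G) is complete condensation, and no rate is required. It is a theorem when $Na/L$ tends to any finite constant [12], which covers boxes many healing lengths wide. Case (C) needs no condition and includes the thermodynamic limit.

A Raman–Nath pulse of depth $U_0$ and duration $\tau_0$ multiplies each particle's wave function by $\varphi_0=e^{-i\beta\cos x}$, where $\beta=U_0\tau_0/2\hbar>0$. After the first pulse the state is

$$\Psi_t=e^{-itH}\prod_i\varphi_0(x_i)\,\Psi .$$

A second pulse is applied at time $t$. The signal $P_0(t)$ is the mean occupation of the zero-momentum mode after that pulse, divided by $N$. This is the condensed population that "Method 2" of [2] is designed to isolate.

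Without interactions every particle occupies

$$\varphi_t=\sum_{n\in\mathbb Z}c_ne^{inx-in^2t},\qquad c_n=(-i)^nJ_n(\beta),\qquad w_n=|c_n|^2 .$$

Write $(u,v)=\frac1{2\pi}\int_0^{2\pi}\bar uv\,dx$. The second pulse selects the orbital $\bar\varphi_0=\varphi_\pi$, so the ideal signal is $|S(t)|^2$ with

$$S(t)=(\varphi_\pi,\varphi_t)=\sum_n(-1)^nw_ne^{-in^2t}.$$

Revivals occur at $t_j=(2j+1)\pi$. Variances and covariances below are taken with the weights $w_n$. Near a revival,

$$|S(t_j+s)|^2=1-\mathrm{Var}(n^2)\,s^2+O(s^4),\qquad \mathrm{Var}(n^2)=\frac{\beta^2}2+\frac{\beta^4}8 .\tag{1}$$

## III. Theoretical analysis

Let $\alpha_t$ solve the two-body problem

$$i\partial_t\alpha_t=h_2\alpha_t,\qquad \alpha_0=\varphi_0(x)\varphi_0(x')f(\mathbf r-\mathbf r'),\tag{2}$$

where $h_2=-\Delta-\Delta'+V(\mathbf r-\mathbf r')$. Define periodic functions of $x$ by

$$\Phi_t(x)=\int V(\mathbf r-\mathbf r')\,\bar\varphi_t(x')\,\alpha_t(\mathbf r,\mathbf r')\,d\mathbf r',\qquad i\partial_t\chi_t=-\partial_x^2\chi_t+\Phi_t,\quad\chi_0=0,$$

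and set

$$F(t)=2\,\mathrm{Re}\big[\overline{S(t)}\,(\varphi_\pi,\chi_t)\big].$$

**Theorem 1.** *In the dilute limit, for either preparation and every $T$,*

$$P_0(t)=\eta\,|S(t)|^2+\rho F(t)+o(\rho).\tag{3}$$

*The remainder and its time derivative are $o(\rho)$ uniformly for $0\le t\le T$.*

The initial depletion $1-\eta$ may be much larger than $\rho$. It enters only through the prefactor.

The main difficulty is that the pulse supplies an energy of order $N$, while the effect we seek is of order $\rho N$. Energy conservation therefore does not stop the particles from clustering. Appendix A shows that the number of close pairs nevertheless stays $O(\rho N)$. Appendix B then shows that third particles do not disturb these pairs at leading order.

To evaluate $F$, let $\mathcal A(\kappa,\theta)$ be the exact scattering amplitude of $h$ at relative wave number $\kappa$ and angle $\theta$. Two orders differing by $d$ collide with $\kappa=|d|/2$. Define

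$$g_0=8\pi a,\qquad g_d=-8\pi\big[\mathcal A(|d|/2,0)+\mathcal A(|d|/2,\pi)\big]\quad(d\ne0),$$

$$\nu_n=\sum_mw_m\,g_{n-m}.\tag{4}$$

**Theorem 2.** *For either preparation, uniformly for $|s|\le\pi$,*

$$F(t_j+s)=2t_j\Theta(s)+O(\sqrt{t_j}),\qquad F'(t_j+s)=2t_j\Theta'(s)+O(\sqrt{t_j}),$$

*where*

$$\Theta(s)=\sum_{n,m}w_nw_m\Big[\mathrm{Im}\,\nu_n\cos\big((n^2-m^2)s\big)-\mathrm{Re}\,\nu_n\sin\big((n^2-m^2)s\big)\Big].\tag{5}$$

Thus $\rho\nu_n$ acts as a complex frequency shift of order $n$. The proof is in Appendix C.

Let $t_j^*$ maximize $P_0$ in a small fixed neighborhood of $t_j$. By (1) and (3), $t_j^*\to t_j$. Inserting $P_0'(t_j^*)=0$ into the derivative of (3) gives

$$\eta-P_0(t_j^*)=-\rho F(t_j)+o(\rho),\qquad t_j^*-t_j=\frac{\rho F'(t_j)}{2\,\mathrm{Var}(n^2)}+o(\rho).\tag{6}$$

These relations hold for every revival, including the first. Below, the dilute limit is always taken at fixed $j$.

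## IV. Talbot signal damping

Let $\delta_\ell$ be the phase shifts at $\kappa=|d|/2$. The cross section for identical bosons is

$$\sigma_d=\frac{8\pi}{\kappa^2}\sum_{\ell\ \rm even}(2\ell+1)\sin^2\delta_\ell ,$$

and the relative velocity is $v_d=2|d|$. The partial-wave expansion of $\mathcal A$ gives $-2\,\mathrm{Im}\,g_d=\sigma_dv_d$. Equations (5) and (6) then give the **damping law**

$$\lim\frac{\eta-P_0(t_j^*)}{\rho}=\Gamma t_j+O(\sqrt{t_j}),\qquad \Gamma=\sum_{n\ne m}w_nw_m\,\sigma_{n-m}v_{n-m}.\tag{7}$$

The phase shifts of a nonzero repulsive potential are negative and tend to zero with $\ell$. Hence $\Gamma>0$ for every pulse area.

Equation (7) explains why the attenuation starts linearly. It does not establish linearity once a large part of the signal has been lost.

The GPE behaves differently. For a uniform gas it reads $i\partial_t\psi=-\partial_x^2\psi+\varepsilon|\psi|^2\psi$, with $\varepsilon=8\pi a\rho$. First-order perturbation theory, given in Appendix C, yields

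$$1-P_0^{\rm GP}(t_j)=\varepsilon^2t_j^2\,\mathrm{Var}(w_n)+O(\varepsilon^3).\tag{8}$$

Its loss is quadratic in both density and time, so it misses the leading damping.

We can estimate the size of (7) for the experiment [2], where $\beta\approx1.2$. This estimate uses three approximations that are not part of the theorems:

1. We use the zero-range amplitude, $g_d=16\pi a/(1+i|d|ka)$ for $d\neq0$.
2. We use the Thomas–Fermi mean density, $\varepsilon=(4/7)\mu/4E_r$.
3. We keep only the term linear in $t_j$.

With $q_d=\sum_nw_nw_{n+d}$, these give

$$\rho\Gamma=8\varepsilon ka\sum_{d\ge1}\frac{d\,q_d}{1+(dka)^2}.$$

Tabulated Bessel values give $q_1,\dots,q_4\approx0.236,\ 0.085,\ 0.014,\ 0.001$.

TABLE I. Estimated loss at the first revival for the parameters of [2].

| $a/a_0$ | $ka$ | $\varepsilon$ | $\pi\rho\Gamma$ |
|---|---|---|---|
| 655 | 0.18 | 0.010 | 0.02 |
| 865 | 0.23 | 0.013 | 0.03 |
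| 1330 | 0.36 | 0.018 | 0.05 |
| 2004 | 0.54 | 0.023 | 0.08 |

These values are consistent with the observation that the first revival falls with interaction strength but stays above $0.9$. Equation (8) gives a loss below $10^{-4}$ in all four cases.

## V. The Talbot period shift

Since $\Theta'(0)=-\mathrm{Cov}(n^2,\mathrm{Re}\,\nu_n)$, Eq. (6) gives the **shift law**

$$\lim\frac{t_j^*-t_j}{\rho}=-\frac{\mathrm{Cov}(n^2,\mathrm{Re}\,\nu_n)}{\beta^2/2+\beta^4/8}\;t_j+O(\sqrt{t_j}).\tag{9}$$

We call the coefficient of $t_j$ the drift. For weak pulses it tends to $-(\mathrm{Re}\,g_1-g_0)$, which is minus the Beliaev-type shift of a fast excitation [10].

When the range of $V$ is much smaller than $D$, we have $g_d\to2g_0$ for $d\ne0$. Then $\nu_n\to8\pi a(2-w_n)$, and the drift becomes

$$8\pi a\,\frac{\mathcal C(\beta)}{\beta^2/2+\beta^4/8},\qquad \mathcal C(\beta)=\sum_n\Big(n^2-\frac{\beta^2}2\Big)J_n(\beta)^4 .\tag{10}$$

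Each order is shifted down by its own population, relative to a common background. The sign of the drift therefore depends on whether the slow or the fast orders are more populated. Appendix C shows that

$$\mathcal C=-\frac{\beta^2}2+O(\beta^4)\quad(\beta\to0),\qquad \mathcal C=\frac{\beta\ln\beta}{2\pi^2}+O(\beta)\quad(\beta\to\infty).\tag{11}$$

**Corollary.** *Let $V_\lambda(\mathbf r)=\lambda^{-2}V(\mathbf r/\lambda)$. For all sufficiently small $\lambda$, there are pulse areas at which late revivals are advanced, pulse areas at which they are delayed, and a pulse area at which the drift vanishes.*

*Proof.* By (11), we can choose $\beta_1<\beta_2$ with $\mathcal C(\beta_1)<0<\mathcal C(\beta_2)$. The scattering length and amplitude of $V_\lambda$ are $\lambda a$ and $\lambda\mathcal A(\lambda\kappa,\theta)$. The amplitude $\mathcal A$ is bounded and continuous, with value $-a$ at $\kappa=0$ (Appendix C). By dominated convergence, the drift divided by $\lambda$ tends to (10). For small $\lambda$ it is therefore negative at $\beta_1$ and positive at $\beta_2$. It is continuous in $\beta$, so it vanishes in between. ∎

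Tabulated values give $\mathcal C(5)\approx-0.11$ and $\mathcal C(6)\approx+0.016$, so one zero of (10) lies between 5 and 6.

The two-mode result of [6] corresponds to a relative shift $-\varepsilon[1+3\cos(\sqrt2\beta)]/4$, which agrees with (10) as $\beta\to0$. It changes sign near $\beta=1.35$, but the full sum is still negative there.

At $\beta=1.2$, Eq. (10) gives a relative shift of $-0.11\varepsilon$, and the two-mode formula gives $-0.16\varepsilon$. Both have the sign reported in [2], but neither reproduces its size. Between the weakest and strongest interactions, (10) moves the revival at $3T_{\rm T}/2$ by about $-0.05\ \mu$s. Reference [2] reports $-0.27\ \mu$s from simulation and $-0.54\ \mu$s from a fit to the data, and regards the latter as qualitative. Using the zero-range amplitude in (9) does not close the gap, since it turns the drift into a small delay for $ka\gtrsim0.3$. We have not resolved this discrepancy.

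## VI. Fractional Talbot effect

Strong pulses produce secondary maxima between the revivals [2]. Since $S(t_j-s)=\overline{S(t_j+s)}$, the ideal maxima come in pairs $t_j\pm s$ of equal height.

Take a nondegenerate pair with $0<s<\pi$, and let $P_\pm$ be the heights with interactions. As in (6), $P_\pm=\eta|S|^2+\rho F(t_j\pm s)+o(\rho)$. Theorem 2 then gives

$$\lim\frac{\tfrac12(P_++P_-)-\eta|S|^2}{\rho}=2t_j\sum_{n,m}w_nw_m\,\mathrm{Im}\,\nu_n\cos\big((n^2-m^2)s\big)+O(\sqrt{t_j}),$$

$$\lim\frac{P_+-P_-}{\rho}=-4t_j\sum_{n,m}w_nw_m\,\mathrm{Re}\,\nu_n\sin\big((n^2-m^2)s\big)+O(\sqrt{t_j}).$$

The mean height of the pair measures the cross sections, and its asymmetry measures the real forward amplitudes. The dispersive part of the interaction can thus be read from peak heights, without locating a small shift in time.

## VII. Conclusion

We have obtained the complete first-order density correction to the two-pulse Talbot signal from the many-body Schrödinger equation. Exact two-body amplitudes determine its linear damping, its drift and the asymmetry of its fractional revivals. The drift can have either sign and can be tuned to zero, while the damping cannot.

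The theorems concern a uniform gas of structureless bosons, instantaneous pulses and a fixed number of revivals. Times comparable to the mean free time, and the size of the shift reported in [2], remain open.

## Appendix A: The number of close pairs

Throughout, $0\le t\le T$ and $\mathbf p=-i\nabla$. Constants $C$ depend on $V$, $\beta$, $T$ and any test functions, but never on $N$ or $L$. Distances are measured on the torus. Let $\mathcal N_R$ be the expected number of pairs within distance $R$ in the state $\Psi_t$.

**Lemma.** *We have $\langle\mathcal W\rangle_t\le C\rho N$, and $\mathcal N_R\le CR^8\rho N$ for all $R\ge1$.*

The proof combines a relative energy, in the spirit of Pickl [13], with the cell method of Lieb and Yngvason [14].

*Step 1: a relative energy.* Define the one-body operators

$$U_t=e^{-itp^2}\varphi_0,\qquad \Pi_t=U_te^{-p^2}U_t^\dagger,\qquad Q_t=(1-\Pi_t)p^2(1-\Pi_t)+1-\Pi_t .$$

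Set $\mathcal E(t)=\langle\sum_iQ_{t,i}+\mathcal W\rangle_t$. Both terms are nonnegative.

From $\bar\varphi_0p^2\varphi_0\le2p^2+2\beta^2$ and $1-e^{-p^2}\le\min(1,p^2)$, we get $\bar\varphi_0Q_0\varphi_0\le(3+2\beta^2)p^2$. The initial energy is at most that of the constant state, which is below $\rho N\|V\|_1/2$. Hence $\mathcal E(0)\le C\rho N$.

We will use the identity

$$(U_t\xi)(\mathbf r)=\sum_nc_ne^{inx-in^2t}\,(e^{-itp^2}\xi)(\mathbf r-2nt\,\mathbf e_x),\tag{A1}$$

and the bound $|c_n|\le(\beta/2)^{|n|}/|n|!$.

*Step 2: a local Poincaré inequality.* Let $B=B_{\mathbf z}$ be the cube with center $\mathbf z$ and side $R\in2\pi\mathbb N$, where $R\le L$. Let $q_B$ project onto the functions supported in $B$ and orthogonal to $\varphi_t1_B$. We claim that

$$\int q_{B_{\mathbf z}}\,d\mathbf z\le CR^5(1-\Pi_t).\tag{A2}$$

Write $\psi=U_t\xi$, and split $\xi=\xi_<+\xi_>$ at $|\mathbf p|=1$. Then

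$$\|\xi_>\|^2+\|\nabla\xi_<\|^2\le C\langle\psi,(1-\Pi_t)\psi\rangle.$$

Put $\gamma=e^{-itp^2}\xi_<$. By (A1), $\psi=\varphi_t\gamma+\zeta$ with

$$\|\zeta\|\le\|\xi_>\|+2t\sum_n|nc_n|\,\|\nabla\gamma\|.$$

The operator $q_B$ annihilates $\varphi_t$ times the mean of $\gamma$ over $B$. The ordinary Poincaré inequality therefore gives

$$\|q_B\psi\|\le CR\|\nabla\gamma\|_{L^2(B)}+\|\zeta\|_{L^2(B)}.$$

Squaring and integrating over $\mathbf z$ proves (A2).

*Step 3: the energy controls pairs.* Divide $B$ into $M\le CR^3$ cells so small that $V\ge V(0)/2$ for any two points of one cell. Let $\phi$ be $\varphi_t1_B$, normalized. By Cauchy–Schwarz over the cells, $\langle\phi\otimes\phi,V\phi\otimes\phi\rangle\ge V(0)/2M$.

Write a two-particle function in $B$ as $\psi=z\,\phi\otimes\phi+\psi^\perp$. Then

$$\|\psi^\perp\|^2\le\langle\psi,(q_{B,1}+q_{B,2})\psi\rangle,\qquad \frac{V(0)}{2M}|z|^2\le2\langle\psi,V\psi\rangle+2\|V\|_\infty\|\psi^\perp\|^2.$$

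Hence $q_{B,1}+q_{B,2}+V\ge(CR^3)^{-1}$ for two particles in $B$.

Let $H_B$ be $\sum_iq_{B,i}$ plus the interactions between particles inside $B$. It commutes with each $1_B(\mathbf r_i)$. In a sector with $N_B\ge2$ particles in $B$, grouping them into disjoint pairs gives $N_B\le CR^3H_B$. Counting pairs within cells gives

$$H_B\ge\frac{V(0)}4\Big(\frac{N_B^2}M-N_B\Big).$$

Together these imply $N_B(N_B-1)\le CR^6H_B$ in every sector.

Now integrate over $\mathbf z$ and use (A2). A pair within distance $R/2$ lies in $B_{\mathbf z}$ for a set of centers of volume at least $(R/2)^3$. Thus $\mathcal N_{R/2}\le CR^8\mathcal E$. For distances comparable to $L$ or larger, use $\mathcal N_R\le N^2=\rho NL^3$ instead. For all $R\ge1$ we obtain

$$\mathcal N_R\le CR^8(\mathcal E+\rho N).\tag{A3}$$

*Step 4: propagation.* Write $Q_t=p^2+1-K_t$, where

$$K_t=\Pi_tp^2+p^2\Pi_t-\Pi_tp^2\Pi_t+\Pi_t .$$

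By (A1),

$$\Pi_t=\sum_{n,m}c_n\bar c_m\,e^{-it(n^2-m^2)}\,e^{inx}\,e^{-p^2-2it(n-m)p_x}\,e^{-imx}.$$

Each term has a translated Gaussian kernel. The factorial decay of $c_n$ bounds the kernels of $\Pi_t$ and $p^2\Pi_t$ by $Ce^{-2|\mathbf r-\mathbf r'|}$. Hence $|K_t(\mathbf r,\mathbf r')|\le Ce^{-|\mathbf r-\mathbf r'|}$.

The energy $\langle H\rangle$ is conserved, and $K_t=e^{-itp^2}K_0e^{itp^2}$. With $W_1=\sum_{j>1}V(\mathbf r_1-\mathbf r_j)$, it follows that

$$|\dot{\mathcal E}|=N\big|\langle[W_1,K_{t,1}]\rangle\big|\le2\big(N\langle W_1\rangle\big)^{1/2}\big(N\|W_1^{1/2}K_{t,1}\Psi_t\|^2\big)^{1/2}.$$

Here $N\langle W_1\rangle=2\langle\mathcal W\rangle\le2\mathcal E$. The kernel bound and Cauchy–Schwarz give

$$N\|W_1^{1/2}K_{t,1}\Psi_t\|^2\le C\Big\langle\sum_{i\ne j}e^{-|\mathbf r_i-\mathbf r_j|}\Big\rangle\le C\sum_{R\in\mathbb N}e^{-R}\mathcal N_R .$$

By (A3), $|\dot{\mathcal E}|\le C(\mathcal E+\rho N)$. Grönwall's inequality gives $\mathcal E\le C\rho N$, and (A3) completes the proof. ∎

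## Appendix B: Proof of Theorem 1

*Step 1: the condensate survives.* Let $b_{\mathbf r}$ be the field operator and $b_{\mathbf p}$ its plane-wave modes. For a smooth periodic $u(x)$, put

$$b(u)=L^{-3/2}\!\int\bar u\,b_{\mathbf r}\,d\mathbf r,\qquad \mathcal J(u)=L^{-3/2}\!\iint\bar u(x)V(\mathbf r-\mathbf r')\,b^\dagger_{\mathbf r'}b_{\mathbf r'}b_{\mathbf r}\,d\mathbf r\,d\mathbf r'.$$

Then

$$b(u)H=Hb(u)+b(p^2u)+\mathcal J(u).\tag{B1}$$

Let $\Xi$ have $N'\le N$ particles. In first quantization, $\mathcal J(u)\Xi=\sqrt{N'}L^{-3/2}\int\bar uW_1\Xi\,d\mathbf r_1$. Cauchy–Schwarz with the weight $W_1$, whose integral is at most $N\|V\|_1$, gives

$$\|\mathcal J(u)\Xi\|^2\le2\rho\|V\|_1\|u\|_\infty^2\,\langle\Xi,\mathcal W\Xi\rangle .\tag{B2}$$

Set $A_t=b(\varphi_t)$. By (B1), $i\partial_t(A_t\Psi_t)=HA_t\Psi_t+\mathcal J(\varphi_t)\Psi_t$. By (B2) and the Lemma, the last term has norm at most $C\rho\sqrt N$. The depletion therefore satisfies

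$$\delta_t:=1-\|A_t\Psi_t\|^2/N\le1-\eta+C\rho\longrightarrow0.$$

*Step 2: the pair amplitude.* Define

$$X=A_t^2\Psi_t/N,\qquad Y=b_{\mathbf r}b_{\mathbf r'}\Psi_t,\qquad \alpha^N_t(\mathbf r,\mathbf r')=\rho^{-1}\langle X,Y\rangle .$$

Annihilation operators commute and $\|A_t\|\le\sqrt N$. Hence $\|X\|\le1$, and the pair density of $X$ is bounded by that of $\Psi_t$.

Both initial states are translation invariant. So $\alpha^N_t$ is invariant under joint translations of $\mathbf r,\mathbf r'$ by $2\pi\mathbb Z\times\mathbb R^2$. For functions with this invariance, let $[g,\alpha]$ be the average over $\mathbf r'$ of $\int\bar g\alpha\,d\mathbf y$, where $\mathbf y=\mathbf r-\mathbf r'$. For $L>2R$, the Lemma gives

$$\big[1_{|\mathbf y|\le R},|\alpha^N_t|^2\big]\le2\mathcal N_R/(\rho N)\le CR^8.\tag{B3}$$

With $W_{\mathbf r}=\int V(\mathbf r-\mathbf z)b^\dagger_{\mathbf z}b_{\mathbf z}\,d\mathbf z$, the exact equations of motion are

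$$i\dot Y=(H+h_2+W_{\mathbf r}+W_{\mathbf r'})Y,\qquad i\dot X=HX+Z,$$

where $Z=N^{-1}\big(A_t\mathcal J(\varphi_t)+\mathcal J(\varphi_t)A_t\big)\Psi_t$. Equation (B2) and the Lemma give $\|Z\|\le C\rho$. Therefore

$$i\partial_t\alpha^N=h_2\alpha^N+\rho^{-1}\langle X,(W_{\mathbf r}+W_{\mathbf r'})Y\rangle-\rho^{-1}\langle Z,Y\rangle.$$

Test this equation with a smooth invariant $g$ of compact support in $\mathbf y$. By the Lemma, the $Z$ term is $O(\rho)$.

For the $W_{\mathbf r}$ term, put $\tilde b_{\mathbf r}=\int\bar g(\mathbf r,\mathbf r')b_{\mathbf r'}\,d\mathbf r'$. Since $\rho L^3=N$, this term equals

$$\frac1N\iint V(\mathbf r-\mathbf z)\,\big\langle\tilde b_{\mathbf r}^\dagger b_{\mathbf z}X,\;b_{\mathbf z}b_{\mathbf r}\Psi_t\big\rangle\,d\mathbf r\,d\mathbf z .$$

We have $\|\tilde b^\dagger_{\mathbf r}b_{\mathbf z}X\|^2\le C\|b_{\mathbf z}X\|^2+\|\tilde b_{\mathbf r}b_{\mathbf z}X\|^2$. Its integral against $V$ is at most $C(N+\mathcal N_R)\le CN$, for a fixed $R$. Cauchy–Schwarz bounds the whole term by $CN^{-1}\sqrt N\sqrt{\langle\mathcal W\rangle}\le C\sqrt\rho$. The $W_{\mathbf r'}$ term is identical. Thus

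$$\big|\,i\partial_t[g,\alpha^N_t]-[h_2g,\alpha^N_t]\,\big|\le C\sqrt\rho .\tag{B4}$$

*Step 3: its initial value.* We have $\alpha^N_0=\varphi_0(x)\varphi_0(x')f_N(\mathbf y)$, where

$$f_N(\mathbf y)=N^{-1}\sum_{\mathbf p}e^{i\mathbf p\cdot\mathbf y}\,\langle b_0^2\Psi/N,\;b_{\mathbf p}b_{-\mathbf p}\Psi\rangle .$$

In case (C), $f_N=1-1/N$.

In case (G), the $\mathbf p=0$ term lies between $\eta^2-1/N$ and $1$. Let $N_{\mathbf p}=\|b_{\mathbf p}\Psi\|^2$. For $\mathbf p\neq0$, the inner product is bounded by

$$\sqrt{(1+N_{-\mathbf p})N_{\mathbf p}}\le\sqrt{N_{\mathbf p}}+\tfrac12(N_{\mathbf p}+N_{-\mathbf p}).$$

Split each coefficient into two parts obeying these two bounds. The second parts contribute at most $1-\eta$ to $f_N$, uniformly in $\mathbf y$. The first parts form a mean-zero function $\omega_N$ with

$$\|\nabla\omega_N\|_2^2\le L^3N^{-2}\sum_{\mathbf p}p^2N_{\mathbf p}\le C.$$

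The Sobolev inequality on the torus is scale invariant, so $\|\omega_N\|_6\le C$. Every local weak limit of $f_N$ is therefore $1+\omega$, with $\omega\in L^6(\mathbb R^3)$ and $\nabla\omega\in L^2$.

Apply (B4) with $\beta=0$, for which the ground state is stationary. This gives $h(1+\omega)=0$. The difference $d=1+\omega-f_0$ then satisfies $2\|\nabla d\|_2^2+\int V|d|^2=0$, so $d=0$. In both cases, $f_N\to f$ weakly on bounded sets.

*Step 4: its limit.* By (B3), (B4) and the Arzelà–Ascoli theorem, every subsequence of $\alpha^N_t$ has a further subsequence that converges locally weakly in $L^2$, uniformly in $t$. The limit solves (2) weakly and grows at most polynomially, by (B3).

Such a solution is unique. To see this, expand it in a Fourier series in the center of mass. Each component solves a Schrödinger equation with Hamiltonian $h$ plus a constant. Since $V\in C_c^\infty$, the group $e^{-ith}$ preserves Schwartz space, and pairing with backward Schwartz solutions determines the component from its initial value. Hence the whole sequence converges to $\alpha_t$.

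*Step 5: the collision term.* For smooth periodic $u,v$, define

$$G_t(v,u)=N^{-1}\langle b(v)\Psi_t,b(u)\Psi_t\rangle,\qquad I_t(v,u)=N^{-1}\langle b(v)\Psi_t,\mathcal J(u)\Psi_t\rangle .$$

Explicitly,

$$I_t=N^{-1}L^{-3/2}\iint\bar u(x)\,V\,\big\langle b_{\mathbf r'}b(v)\Psi_t,\;b_{\mathbf r'}b_{\mathbf r}\Psi_t\big\rangle\,d\mathbf r\,d\mathbf r' .$$

Split $b(v)$ and $b_{\mathbf r'}$ into their components along $A_t$ and orthogonal to it. Each remainder contains one annihilator orthogonal to $\varphi_t$, so

$$\int\big\|b_{\mathbf r'}b(v)\Psi_t-L^{-3/2}\varphi_t(x')\,(v,\varphi_t)\,A_t^2\Psi_t\big\|^2d\mathbf r'\le C\delta_tN^2 .$$

Making this replacement changes $I_t$ by at most

$$CN^{-1}L^{-3/2}\sqrt{\delta_t}\,N\sqrt{\langle\mathcal W\rangle}\le C\rho\sqrt{\delta_t}.$$

What remains is $\rho\,(\varphi_t,v)\,[Vu(x)\varphi_t(x'),\alpha^N_t]$. Steps 1 and 4 give

$$I_t(v,u)=\rho\,(\varphi_t,v)(u,\Phi_t)+o(\rho).\tag{B5}$$

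This holds uniformly in $t$, and uniformly over compact families of smooth $u,v$.

*Step 6: the signal.* Let $u_s,v_s$ be the free solutions equal to $u,v$ at time $t$. By (B1),

$$\frac d{ds}G_s(v_s,u_s)=-iI_s(v_s,u_s)+i\,\overline{I_s(u_s,v_s)} .\tag{B6}$$

We need the value at $s=0$, and hence the initial occupation of the lattice modes $b_n=b(e^{inx})$ with $n\neq0$. In case (C) these modes are empty.

In case (G), let $E_N$ be the ground-state energy. Adding a particle in the constant orbital shows that $E_N-E_{N-1}\le\rho\|V\|_1$. Equation (B1) gives

$$(H+n^2-E_N)\,b_n\Psi=-\mathcal J(e^{inx})\Psi.$$

For small $\rho$, (B2) then yields $\|b_n\Psi\|^2\le C\rho^2N$, uniformly in $n\ne0$. The vectors $b_n\Psi$ have different total momenta and are orthogonal. Therefore

$$G_0(v_0,u_0)=\eta\,(\varphi_0,v_0)(u_0,\varphi_0)+O(\rho^2).$$

Free evolution preserves inner products, and $\frac d{ds}(u_s,\chi_s)=-i(u_s,\Phi_s)$. Integrating (B6) with (B5) gives

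$$G_t(v,u)=\eta(\varphi_t,v)(u,\varphi_t)+\rho\big[(\varphi_t,v)(u,\chi_t)+(\chi_t,v)(u,\varphi_t)\big]+o(\rho).\tag{B7}$$

Since $P_0(t)=G_t(\varphi_\pi,\varphi_\pi)$, this proves (3). Finally, (B1) gives

$$P_0'(t)=2\,\mathrm{Im}\big[G_t(\varphi_\pi,p^2\varphi_\pi)+I_t(\varphi_\pi,\varphi_\pi)\big].$$

Substituting (B5) and (B7) yields $\eta\frac d{dt}|S|^2+\rho F'+o(\rho)$. ∎

## Appendix C: Long-time behavior

*Proof of Theorem 2.* Write $\chi_t=\sum_nz_n(t)e^{inx-in^2t}$ and $e_\kappa=e^{i\kappa y_x}$. Separating the center of mass in (2) gives

$$i\dot z_n=\sum_m\ \sum_{n'+m'=n+m}\bar c_mc_{n'}c_{m'}\,e^{2i\kappa^2t}M_{\kappa\kappa'}(t),\tag{C1}$$

where $\kappa=(n-m)/2$, $\kappa'=(n'-m')/2$ and

$$M_{\kappa\kappa'}(t)=\langle Ve_\kappa,\,e^{-ith}(fe_{\kappa'})\rangle .$$

We use the dispersive estimate of Goldberg and Schlag [15]. In three dimensions, suppose $|V|\le C(1+|\mathbf y|)^{-\gamma}$ for some $\gamma>3$, and zero energy is neither an eigenvalue nor a resonance. Then the continuous part of $e^{-ith}$ maps $L^1$ to $L^\infty$ with norm at most $C|t|^{-3/2}$. Our $V\ge0$ has no bound state and no zero resonance. Using unitarity for $t\le1$, we get

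$$|\langle Vu_1,e^{-ith}Vu_2\rangle|\le C(1+t)^{-3/2}\|u_1\|_\infty\|u_2\|_\infty .\tag{C2}$$

Let $h_0=-2\Delta$. Then $h_0(1-f_0)=Vf_0$, so

$$1-f_0=i\int_0^\infty e^{-ish_0}Vf_0\,ds.$$

Free dispersion gives $\|e^{-ith_0}(1-f_0)\|_\infty\le C(1+t)^{-1/2}$. By Galilean invariance, for either choice of $f$,

$$\xi_t:=e^{-ith_0}(fe_{\kappa'})=e^{-2i\kappa'^2t}e_{\kappa'}+O\big((1+t)^{-1/2}\big),$$

uniformly in position and in $\kappa'$. Duhamel's formula reads

$$M_{\kappa\kappa'}(t)=\langle Ve_\kappa,\xi_t\rangle-i\int_0^t\langle Ve_\kappa,e^{-ish}V\xi_{t-s}\rangle\,ds .$$

With (C2), this gives

$$M_{\kappa\kappa'}(t)=e^{-2i\kappa'^2t}\,\mathcal T_{\kappa\kappa'}+O\big((1+t)^{-1/2}\big),\tag{C3}$$

uniformly in $\kappa,\kappa'$, where

$$\mathcal T_{\kappa\kappa'}=\langle Ve_\kappa,e_{\kappa'}\rangle-i\int_0^\infty e^{2i\kappa'^2s}\langle Ve_\kappa,e^{-ish}Ve_{\kappa'}\rangle\,ds .$$

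This is the two-body $T$ matrix, and (C2) shows that it is bounded and continuous. Its on-shell values are $\mathcal T_{\kappa\kappa}=-8\pi\mathcal A(|\kappa|,0)$ and $\mathcal T_{\kappa,-\kappa}=-8\pi\mathcal A(|\kappa|,\pi)$. At zero energy, $\mathcal T_{00}=\int Vf_0=8\pi a$.

Insert (C3) into (C1). The phase of each main term is $e^{2i(\kappa^2-\kappa'^2)t}$, and

$$\kappa^2-\kappa'^2=(n-n')(n-m')$$

is an integer. The terms in which it is nonzero have bounded time integrals. It vanishes only for $(n',m')=(n,m)$ or $(m,n)$, and these two choices coincide when $m=n$. The resonant terms therefore sum to $\nu_nc_n$, with $\nu_n$ given by (4).

The factorial decay of $c_n$ now gives

$$\sum_n(1+n^2)\,|z_n+i\nu_nc_nt|\le C\sqrt{1+t},\qquad\sum_n|\dot z_n|\le C .$$

At $t=t_j+s$,

$$F=2\,\mathrm{Re}\sum_{n,m}w_m\,\bar c_nz_n\,e^{-i(n^2-m^2)s}.$$

Substituting the two bounds into this expression and its derivative proves Theorem 2. ∎

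*Derivation of (8).* The GPE solution depends smoothly on $\varepsilon$ over bounded times. Its first-order correction obeys (C1) with $M_{\kappa\kappa'}=8\pi a\,e^{-2i\kappa'^2t}$. At $t=t_j$ all nonresonant terms integrate exactly to zero, which leaves

$$\rho z_n=-i\varepsilon t_j(2-w_n)c_n.$$

The GPE conserves the norm, so $1-P_0^{\rm GP}$ is the squared norm of the component orthogonal to $\varphi_\pi$. This is (8).

*Derivation of (11).* The small-$\beta$ formula follows from $w_0=1-\beta^2/2+O(\beta^4)$ and $w_{\pm1}=\beta^2/4+O(\beta^4)$.

For large $\beta$, use the addition theorem $\sum_nw_ne^{2in\vartheta}=J_0(z)$, with $z=2\beta\sin\vartheta$. Parseval's identity for this function and its derivative gives

$$\mathcal C=\frac{2\beta^2}\pi\int_0^{\pi/2}\Big[\cos^2\!\vartheta\;J_1(z)^2-\tfrac12J_0(z)^2\Big]d\vartheta .$$

The region $\vartheta<1/\beta$ contributes $O(1/\beta)$ to the integral. Elsewhere we use

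$$J_{0,1}(z)^2=\frac{1\pm\sin2z}{\pi z}+O(z^{-2}).$$

The remainders contribute $O(1/\beta)$. So do the oscillating terms, by integration by parts on $\vartheta\le\pi/4$ and by their size on $\vartheta>\pi/4$. What is left is

$$\int_{1/\beta}^{\pi/2}\frac{\cos^2\vartheta-\frac12}{2\pi\beta\sin\vartheta}\,d\vartheta=\frac{\ln\beta}{4\pi\beta}+O(1/\beta),$$

which proves (11).

## References

[1] L. Deng et al., Phys. Rev. Lett. **83**, 5407 (1999).

[2] F. Wei, Z. Zhang, Y. Chen, H. Shui, Y. Liang, C. Li and X. Zhou, arXiv:2402.14629.

[3] A. G. Rojo, J. L. Cohen and P. R. Berman, arXiv:physics/9903020.

[4] P. Höllmer et al., Phys. Rev. A **100**, 063613 (2019).

[5] I. N. Mosaki and A. V. Turlapov, arXiv:2603.20439.

[6] J. Liu, C. Zhang, M. G. Raizen and Q. Niu, arXiv:cond-mat/0508665, Eq. (17).

[7] Y. B. Band, M. Trippenbach, J. P. Burke and P. S. Julienne, Phys. Rev. Lett. **84**, 5462 (2000).

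[8] T. Köhler and K. Burnett, Phys. Rev. A **65**, 033601 (2002).

[9] Q. Liang et al., arXiv:2201.01620; Y. Chen et al., arXiv:2412.17319.

[10] S. T. Beliaev, Sov. Phys. JETP **7**, 299 (1958). For a measured sign reversal of the excitation shift, see R. Lopes et al., Phys. Rev. Lett. **118**, 210401 (2017).

[11] L. Erdős, A. Michelangeli and B. Schlein, Commun. Math. Phys. **289**, 1171 (2009).

[12] E. H. Lieb and R. Seiringer, Phys. Rev. Lett. **88**, 170409 (2002); E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation* (Birkhäuser, 2005), Theorem 5.1.

[13] P. Pickl, Rev. Math. Phys. **27**, 1550003 (2015).

[14] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[15] M. Goldberg and W. Schlag, Commun. Math. Phys. **251**, 157 (2004).
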